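\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lcf}{lcf}
\newcommand{\del}{\!\setminus\!}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\es}{\varnothing}
\newcommand{\sub}{\subseteq}
\newcommand{\Tr}{\mathsf T}
\newcommand{\wh}{\widehat}

\title{Splices and Projections of Infinite Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given matroids $M$ and $N$ with $M/C = N \del D$, a \emph{splice} is a matroid $P$ with $P \del D = M$ and $P/C = N$. Ehatamm, Nelson and Rivera Oma\~na proved that a splice exists if $C$ or $D$ is finite, and left the remaining case open. We show that their theorem cannot be extended to this case in ZFC. After adding $\aleph_2$ Cohen reals, there are countable matroids with no splice, and a projection of a projection of a countable matroid need not be a projection. In the other direction, we construct a splice in ZFC whenever $C$ and $D$ are countable and the two matroids are both finitary or both cofinitary. The same construction removes Martin's Axiom from a theorem of Gollin and Jo\'o on truncations, for matroids of countable rank.
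\end{abstract}

\maketitle

\section{Introduction}

A matroid $M_1$ is a \emph{projection} of a matroid $M_0$ if there are a matroid $P$ and a set $W$ with $P \del W = M_0$ and $P/W = M_1$. Projections play the role of linear maps in matroid theory, and the first thing one expects of them is that they compose. For finite matroids they do, because they coincide with quotients [\ref{higgs}].

Ehatamm, Nelson and Rivera Oma\~na [\ref{enr}] developed the theory of extensions and projections for infinite matroids in the sense of [\ref{bdkpw}]. They found that quotients and projections then differ, so the finite argument is unavailable. This paper concerns what replaces it. All our matroids may be infinite.

\subsection*{Splices}

Composing two projections is closely related to the following construction, studied for finite matroids by Bonin and Schmitt [\ref{bs}].

\begin{definition}
Let $M$ and $N$ be matroids, and let $C \sub E(M)$ and $D \sub E(N)$ be disjoint sets with $M/C = N \del D$. A \emph{splice} of $M$ and $N$ is a matroid $P$ such that $P \del D = M$ and $P/C = N$.
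\end{definition}

Here $M/C$ is a projection of $M \del C$, and $N/D$ is a projection of $M/C$. A splice exhibits $N/D$ as a projection of $M \del C$, with $W = C \cup D$.

It is shown in ([\ref{enr}], Theorem 1.10) that a splice exists unless $C$ and $D$ are both infinite. The authors leave that case open. They relate it to the construction of uniform matroids of infinite rank and corank, which Bowler and Geschke [\ref{bg}] carried out under Martin's Axiom, and they suggest that infinite splices might likewise need extra axioms.

Our main result is that the splice theorem for arbitrary $C$ and $D$ is not provable in ZFC (if ZFC is consistent), even for countable matroids. Nor is the weaker statement that projections compose. For a nonprincipal ultrafilter $\cU$ on $\bN$, let $\lcf(\cU)$ be the least size of a coinitial subset of the infinite positive elements of the ordered group $\bZ^{\bN}/\cU$.

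\begin{theorem}\label{main}
Suppose that there are selective ultrafilters $\cU_1$ and $\cU_2$ with $\lcf(\cU_1) \ne \lcf(\cU_2)$, as is the case after adding $\aleph_2$ Cohen reals to any model of ZFC. Then there are countable matroids $M$ and $N$ and disjoint sets $C$ and $D$ such that $M/C = N \del D$, but $N/D$ is not a projection of $M \del C$. In particular, $M$ and $N$ have no splice, and the projection relation is not transitive.
\end{theorem}

The conclusion excludes projections by sets of every cardinality.

The proof uses the two ultrafilters to count the elements of infinite sets in two ways. Infinite versions of the V\'amos configuration force any common major to treat two sets alike whenever they have the same count. A further configuration, involving just two shared elements, forces the major to exchange elements counted in the first way for elements counted in the second. The basis axioms then produce an order embedding between the two number systems, which is impossible if their coinitialities differ.

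\subsection*{Finitary Matroids}

For the most familiar infinite matroids, splices do exist and no extra axiom is needed.

\begin{theorem}\label{positive}
Let $M$ and $N$ be both finitary or both cofinitary, and let $C$ and $D$ be disjoint countable sets with $M/C = N \del D$. Then $M$ and $N$ have a splice.
\end{theorem}

The free splice of [\ref{bs}] is a Higgs lift, in which a set is independent if a certain nullity does not exceed a threshold. When nullity and threshold are both infinite, we approximate each by a sequence of integers, and ask that the inequality hold for all large indices. The resulting matroid need not be finitary.

The same idea applies to truncations. Following Gollin and Jo\'o [\ref{gj}], call $L$ a \emph{generalised truncation} of $M$ if the two have the same ground set, every $L$-independent set is $M$-independent, and $I \cup \{e\}$ is $L$-independent whenever it is $M$-independent and $I$ is $L$-independent but not a basis of $L$. It is \emph{wild} if its bases are infinite and none of them is a cofinite subset of a basis of $M$. They proved under Martin's Axiom that every finitary matroid of infinite rank with fewer than $2^{\aleph_0}$ elements has a wild generalised truncation.

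\begin{corollary}\label{trunc}
Every finitary matroid with a countably infinite basis has a wild generalised truncation.
\end{corollary}

For a free matroid, this gives an explicit uniform matroid of infinite rank and corank. Its bases are the sets $B$ of positive integers with
\[\liminf_{n \to \infty}\big(|\{1,\dots,n\} - B| - \lfloor n/2 \rfloor\big) = 0.\]
Self-dual direct sums of uniform matroids that are neither finitary nor cofinitary were recently constructed in ZFC in [\ref{openai}], where they are used to refute the packing/covering conjecture.

\subsection*{What Remains Open}

Theorem~\ref{main} is a consistency result, and we have not found a counterexample in ZFC. Under the continuum hypothesis we have $\lcf(\cU) = \aleph_1$ for every $\cU$, so our construction gives nothing there.

\begin{problem}
Is it consistent that all pairs of countable matroids $M,N$ with $M/C = N \del D$ have a splice?
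\end{problem}

\section{Preliminaries}

We use the basic theory of bases, closure, minors and duality from [\ref{bdkpw}] freely. In particular, if $B$ and $B'$ are bases and $B - B'$ is finite, then $|B - B'| = |B' - B|$. We abbreviate $X \cup \{e\}$ and $X - \{e\}$ to $X + e$ and $X - e$.

A matroid $M_1$ is a \emph{quotient} of a matroid $M_0$ on the same ground set if $\cl_{M_0}(X) \sub \cl_{M_1}(X)$ for all $X$. Every projection is a quotient. If $M_1$ is a quotient of $M_0$, then a set that is independent in $M_1/X$ is independent in $M_0/X$.

Disjoint sets $X$ and $Y$ are \emph{skew} in $M$ if the union of a basis for $X$ and a basis for $Y$ is independent. Equivalently, $(M/X)|Y = M|Y$. So, for disjoint sets $F$, $T$ and $W$ in a matroid $P$,
\begin{equation}\label{neutral}
\text{if $T$ is independent in $P/(F \cup W)$, then } \big(P/(F \cup T)\big)|W = (P/F)|W.
\end{equation}

\subsection*{Extensions}

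A family of sets is \emph{modular} if some independent set contains a basis for each member. If $(F_1,F_2)$ is a modular pair in $M$, then $F_1 - F_2$ and $F_2 - F_1$ are skew in $M/(F_1 \cap F_2)$; see ([\ref{enr}], Lemma 4.10). A \emph{modular cut} is a collection $\cF$ of flats that is closed under taking superflats, intersections of modular pairs, and intersections of infinite modular chains.

\begin{theorem}[{[\ref{enr}], Theorem 6.3}]\label{cut}
If $\cF$ is a modular cut of $M$ and $e \notin E(M)$, then $M$ has a unique extension by $e$ in which the flats of $M$ that span $e$ are exactly those in $\cF$.
\end{theorem}

\subsection*{Principal Truncations}

Let $S$ be a set of positive rank in $M$. The flats containing $S$ form a modular cut. Extending by this cut and contracting the new element gives a quotient $\Tr_S(M)$ of $M$. Its independent sets are the independent sets of $M$ that do not span $S$. The following facts are read off from this description.

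\begin{lemma}\label{principal}
Whenever the truncations involved are defined, the following hold.
\begin{enumerate}[(i)]
\item $\Tr_S(M)$ depends only on $M$ and $\cl_M(S)$. If $S$ is an independent pair of $M$, then it is a parallel pair of $\Tr_S(M)$.
\item $\Tr_S$ commutes with deleting a set disjoint from $S$, and with contracting a set that is disjoint from $S$ and does not span $S$.
\item\label{double} A set $I$ is independent in $\Tr_{S'}\Tr_S(M)$ if and only if it is independent in $M$, and the sets $S - I$, $S' - I$ and $(S \cup S') - I$ have rank at least $1$, $1$ and $2$ respectively in $M/I$. In particular, $\Tr_S$ and $\Tr_{S'}$ commute.
\end{enumerate}
\end{lemma}

\section{Finitary Splices}

In this section we construct Higgs lifts for a composite of two finitary projections, and deduce Theorem~\ref{positive} and Corollary~\ref{trunc}.

Let $P_1$ and $P_2$ be finitary matroids, and let $W_1$ and $W_2$ be countable sets with $P_1/W_1 = P_2 \del W_2$. Put
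\[M_0 = P_1 \del W_1, \qquad M_1 = P_1/W_1, \qquad M_2 = P_2/W_2,\]
and let $G$ be the common ground set of these three matroids. Write each $W_j$ as the union of an increasing sequence of finite sets $W_{j,n}$. For $X \sub G$, define
\[t_n(X) = r_{P_1/X}(W_{1,n}) + r_{P_2/X}(W_{2,n}).\]
Given integers $g_n \le t_n(\es)$, let
\[\varphi(X) = \limsup_{n \to \infty}\, \big(g_n - t_n(X)\big) \in \bZ \cup \{\pm\infty\}.\]

\begin{lemma}\label{phi}
Let $X, Y \sub G$ and $e \in G$.
\begin{enumerate}[(i)]
\item\label{phimono} If $X \sub \cl_{M_0}(Y)$, then $\varphi(X) \le \varphi(Y)$.
\item\label{phiskew} If $Y$ is independent in $M_2/X$, then $\varphi(X \cup Y) = \varphi(X)$.
\item\label{phistep} For every $n$, we have $t_n(X) - t_n(X+e) \in \{0,1\}$. If $e \in \cl_{M_2}(X) - \cl_{M_0}(X)$, then $\varphi(X+e) = \varphi(X) + 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (\ref{phimono}), the set $Y$ spans $X$ in both $P_1$ and $P_2$, so $t_n(Y) \le t_n(X)$. In (\ref{phiskew}), the set $Y$ is also independent in $M_1/X$, so \eqref{neutral} applies to both summands of $t_n$.

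For (\ref{phistep}), adding $e$ to $X$ lowers the $j$th summand by one if $e$ is spanned in $P_j$ by $X \cup W_{j,n}$ but not by $X$, and otherwise leaves it unchanged. The first summand can drop only if $e \in \cl_{M_1}(X)$, and the second only if $e \notin \cl_{M_1}(X)$. If $e \in \cl_{M_2}(X) - \cl_{M_0}(X)$, then for one value of $j$, the element $e$ is spanned in $P_j$ by $X \cup W_j$ but not by $X$. As $P_j$ is finitary, the $j$th summand drops for all large $n$.
\end{proof}

\begin{theorem}\label{lift}
The independent sets $I$ of $M_0$ with $\varphi(I) \le 0$ are the independent sets of a matroid on $G$.
\end{theorem}
\begin{proof}
Call these sets \emph{good}. The empty set is good, and subsets of good sets are good.

For the augmentation axiom, let $B$ be a maximal good set, and let $I$ and $I+e$ be good, where $e \notin I$. Suppose that $I+b$ is good for no $b \in B - I$. By Lemma~\ref{phi}(\ref{phiskew}), the set $B$ is spanning in $M_2$ and is contained in $\cl_{M_2}(I)$. So $I$ is spanning in $M_2$, and Lemma~\ref{phi}(\ref{phistep}) gives $\varphi(I) = \varphi(I+e) - 1 \le -1$. Any element outside $\cl_{M_0}(I)$ can therefore be added to $I$, so $B \sub \cl_{M_0}(I)$. But then $\varphi(B) \le -1$ and $e \notin \cl_{M_0}(B)$. Hence $B+e$ is good, a contradiction.

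It remains to extend a good set $I \sub S$ to a maximal good subset of $S$. Choose sets $I \sub I_2 \sub I_1 \sub I_0 \sub S$ such that each $I_j - I$ is a basis for $S - I$ in $M_j/I$. Then $I_0$ is a basis for $S$ in $M_0$, and $\varphi(I_2) = \varphi(I) \le 0$. If $\varphi(I_0) \le 0$, then $I_0$ is the set we want. Otherwise, there exists $j \in \{1,2\}$ with $\varphi(I_j) \le 0 < \varphi(I_{j-1})$. It suffices to find a set between $I_j$ and $I_{j-1}$ on which $\varphi$ is zero, since Lemma~\ref{phi}(\ref{phistep}) shows that such a set is a maximal good subset of $S$.

On the sets between $I_j$ and $I_{j-1}$, only the $j$th summand of $t_n$ varies. This follows from \eqref{neutral} if $j = 2$. If $j = 1$, it holds because these sets all have the same closure in $M_1$.

Choose $n_0$ such that $t_n(I_j) \ge g_n$ for all $n \ge n_0$. Since $P_j$ is finitary and $W_{j,n}$ is finite, the condition $t_n(X) \ge g_n$ is preserved by unions of chains. So there is a maximal set $X$ between $I_j$ and $I_{j-1}$ that satisfies it for all $n \ge n_0$. If equality holds for infinitely many $n$, then $\varphi(X) = 0$.

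Otherwise, choose $n_1$ such that $t_n(X) > g_n$ for all $n > n_1$. By maximality, adding any $e \in I_{j-1} - X$ lowers $t_n$ for some $n \le n_1$, so $e \in \cl_{P_j}(X \cup W_{j,n_1})$. As $I_{j-1} - X$ is independent in $P_j/X$, it is finite. Add its elements to $X$ one at a time. Each raises $\varphi$ by at most one, and $\varphi(X) \le 0 < \varphi(I_{j-1})$, so $\varphi$ takes the value zero along the way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
A splice of $N^*$ and $M^*$ is the dual of a splice of $M$ and $N$, so we may assume that $M$ and $N$ are finitary. Let $E = E(M) - C$.

Obtain $P_1$ from $M$ by adding the elements of $D$ as coloops, and adding a set $W_1$ consisting of one parallel copy of each element of $C$. Obtain $P_2$ from $N$ by adding the elements of $C$ as loops, and adding a set $W_2$ consisting of one series copy of each element of $D$. Both matroids are finitary. Each of $P_1/W_1$ and $P_2 \del W_2$ is $M/C$ with $C$ added as loops and $D$ as coloops. Moreover, $M_0$ is $M$ with $D$ added as coloops, and $M_2$ is $N$ with $C$ added as loops.

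Take $g_n = t_n(C)$, so that $\varphi(C) = 0$, and let $P$ be the matroid given by Theorem~\ref{lift}. If $Y$ is a basis of $M/C$, then $Y$ is independent in $M_2/C$ and $C \cup Y$ spans $M$. So $\varphi(E \cup C) = \varphi(C) = 0$, and therefore $P \del D = M$.

Let $C_0$ be a basis for $C$ in $M$, noting that $\varphi(C_0) = 0$, and let $I \sub E \cup D$. If $I$ is independent in $N$, then $C_0 \cup I$ is independent in $M_0$ and $\varphi(C_0 \cup I) = 0$. Suppose instead that $I$ is dependent in $N$, and that $C_0 \cup I$ is independent in $M_0$. Let $I'$ be a basis for $I$ in $N$, and let $e \in I - I'$. Lemma~\ref{phi} gives $\varphi(C_0 \cup I' + e) = 1$, so $C_0 \cup I$ is dependent in $P$. Thus $P/C = N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{trunc}]
Let $\{b_1,b_2,\dots\}$ be a basis of a finitary matroid $M$. Obtain $P_1$ by adding a parallel copy of each $b_i$, and let $W_{1,n}$ consist of the first $n$ copies. Let $W_2 = \es$ and $g_n = \lfloor n/2 \rfloor$, and let $L$ be given by Theorem~\ref{lift}. Here $M_2$ has rank zero. So if $I$ is independent in $L$ but is not a basis, then $\varphi(I) \le -1$, and $L$ is a generalised truncation of $M$. Every finite set has $\varphi = -\infty$, and every cofinite subset of a basis of $M$ has $\varphi = +\infty$, so $L$ is wild.
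\end{proof}

\section{Sizes}

We now prepare for the counterexample. A nonprincipal ultrafilter $\cU$ on $\bN$ is \emph{selective} if, for every decreasing sequence $S_0 \supseteq S_1 \supseteq \cdots$ in $\cU$, some $S \in \cU$ satisfies $n' \in S_n$ whenever $n < n'$ are both in $S$. This is one of the standard equivalent definitions [\ref{mathias}].

Canjar [\ref{canjar}] and Roitman [\ref{roitman}] showed that Cohen reals can be used to build ultrapowers of different cofinalities. We give the version of their argument that we need.

\begin{lemma}\label{cohen}
After adding $\aleph_2$ Cohen reals, there is a selective ultrafilter $\cU$ with $\lcf(\cU) = \kappa$ for each $\kappa \in \{\aleph_1,\aleph_2\}$.
\end{lemma}
\begin{proof}
Reindex the Cohen reals so that a sequence of $\kappa$ of them is added last. This gives an increasing chain of inner models $V_\alpha$, for $\alpha < \kappa$, such that every real lies in some $V_\alpha$, and each $V_{\alpha+1}$ contains a set $c_\alpha \sub \bN$ that is Cohen generic over $V_\alpha$.

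We construct an increasing chain $(\cU_\alpha)$, where $\cU_\alpha$ is a nonprincipal ultrafilter of the Boolean algebra $2^{\bN} \cap V_\alpha$. At zero and at limit ordinals, take any such ultrafilter extending the earlier ones. Given $\cU_\alpha$, list $c_\alpha$ as $n_0 < n_1 < \cdots$. For each decreasing sequence $\mathbf S = (S_m) \in V_\alpha$ of members of $\cU_\alpha$, put
\[\Delta(\mathbf S) = \{n_{k+1} : n_{k+1} \in S_{n_k}\}.\]
These sets are infinite by genericity, and they are closed under finite intersections. Using constant sequences, we see that every member of $\cU_\alpha$ contains one of them. So we can choose $\cU_{\alpha+1}$ to contain them all.

Let $\cU = \bigcup_\alpha \cU_\alpha$. Every decreasing sequence $\mathbf S$ in $\cU$ lies in some $V_\alpha$, and then $\Delta(\mathbf S)$ witnesses selectivity.

The function $\varepsilon_\alpha(n) = |c_\alpha \cap [0,n]|$ represents an infinite element of $\bZ^{\bN}/\cU$. Let $f \in V_\alpha$ represent a positive infinite element, and take $S_m = \{n : f(n) \ge m+2\}$. Each $n_{k+1} \in \Delta(\mathbf S)$ satisfies $f(n_{k+1}) \ge k + 2 = \varepsilon_\alpha(n_{k+1})$, so $\varepsilon_\alpha \le f$ modulo $\cU$. Thus the $\varepsilon_\alpha$ are coinitial. Any family of fewer than $\kappa$ functions has all its members in a single $V_\alpha$, so is not coinitial.
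\end{proof}

\subsection*{Counting Modulo an Ultrafilter}

Let $\cU$ be selective, and let $\Omega$ be a set in which each element has a \emph{height} in $\bN$, with finitely many elements of each height. The \emph{size} of $X \sub \Omega$ is the element $\mu(X)$ of $\bZ^{\bN}/\cU$ represented by the function that counts the elements of $X$ of height at most $n$. These are the numerosities of Benci and Di Nasso [\ref{bdn}]. The function $\mu$ is finitely additive and agrees with cardinality on finite sets. On infinite sets it exceeds every integer.

\begin{lemma}\label{ivp}
If $X \sub Y \sub \Omega$ and $\mu(X) \le g \le \mu(Y)$, then some set between $X$ and $Y$ has size $g$.
\end{lemma}
\begin{proof}
We may assume that $X = \es$, and that $g$ and $\mu(Y) - g$ are both infinite. Represent $g$ by a function $g(n)$, and let $y(n)$ count the elements of $Y$ of height at most $n$. The sets
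\[S_n = \{n' : y(n) \le g(n') \le y(n') - y(n)\}\]
form a decreasing sequence in $\cU$. Let $S \sub S_0$ be given by selectivity. For consecutive $n < n'$ in $S$, we have $0 \le g(n') - g(n) \le y(n') - y(n)$. So we can choose, one interval at a time, a subset of $Y$ that has exactly $g(n)$ elements of height at most $n$ for every $n \in S$.
\end{proof}

The next lemma is the source of our eventual contradiction.

\begin{lemma}\label{rigid}
For $j \in \{1,2\}$, let $\mu_j$ be a size function defined from a selective ultrafilter $\cU_j$, and let $A_j$ be an infinite set in its domain. Let $R$ be a matroid on the disjoint union $A_1 \cup A_2$ such that
\begin{enumerate}[(i)]
\item for $X \sub A_1$ and $Y \sub A_2$, whether $X \cup Y$ is independent depends only on $\mu_1(X)$ and $\mu_2(Y)$; and
\item $A_1$ and $A_2$ are independent, and one of them is a basis.
\end{enumerate}
Then $\lcf(\cU_1) = \lcf(\cU_2)$.
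\end{lemma}
\begin{proof}
By symmetry, assume that $A_2$ is a basis. Whether a set is a basis also depends only on the sizes of its two parts. For each $X \sub A_1$, there exists $Y \sub A_2$ such that $X \cup (A_2 - Y)$ is a basis. If either of $X$ and $Y$ is finite, then $|X| = |Y|$.

Consider two such pairs $(X,Y)$ and $(X',Y')$ with $\mu_1(X) \le \mu_1(X')$ and $\mu_2(Y') \le \mu_2(Y)$. By Lemma~\ref{ivp}, we may take $X \sub X'$ and $Y' \sub Y$. One basis then contains the other, so both inequalities are equalities. It follows that $f(\mu_1(X)) = \mu_2(Y)$ defines a strictly increasing function $f$ on the interval from $0$ to $\mu_1(A_1)$. It takes infinite elements to infinite elements.

Let $Y \sub A_2$ be infinite, and let $X$ be a basis for $A_1$ in $R/(A_2 - Y)$. For each integer $k$, exchanging any $k$ elements of $Y$ for any $k$ elements of $A_1$ turns $A_2$ into another basis. So $X$ is infinite. As $X \cup (A_2 - Y)$ extends to a basis inside $X \cup A_2$, we have $f(\mu_1(X)) \le \mu_2(Y)$. Hence $f$ embeds an initial segment of the positive infinite elements for $\cU_1$ as a coinitial subset of those for $\cU_2$.
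\end{proof}

\subsection*{Matroids From Capacities}

Our matroids will be infinite analogues of the elementary split matroids of B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi [\ref{bksyy}]. Fix $E \sub \Omega$ and an element $r \ge 0$ of $\bZ^{\bN}/\cU$. Let $\cZ$ be a family of subsets of $E$, each with a \emph{capacity} $c(Z)$ between $0$ and $r$, such that
\begin{equation}\label{split}
\mu(Z \cap Z') \le c(Z) + c(Z') - r \quad \text{for all distinct } Z,Z' \in \cZ.
\end{equation}
If $I \sub E$ satisfies $\mu(I \cap Z) = c(Z)$, we say that $I$ \emph{fills} $Z$. In this case, every other $Z' \in \cZ$ satisfies
\begin{equation}\label{onefill}
\mu(I \cap Z') \le \mu(Z \cap Z') + \mu(I - Z) \le c(Z') + \mu(I) - r.
\end{equation}

\begin{lemma}\label{capacity}
The sets $I \sub E$ with $\mu(I) \le r$ and $\mu(I \cap Z) \le c(Z)$ for all $Z \in \cZ$ are the independent sets of a matroid. Every basis for a set $X$ in this matroid has size
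\[\rho(X) = \min\big(\{\mu(X),\, r\} \cup \{c(Z) + \mu(X - Z) : Z \in \cZ\}\big).\]
\end{lemma}
\begin{proof}
Each listed quantity is an upper bound for the size of an independent subset of $X$. We show that every independent $I \sub X$ extends to an independent subset of $X$ that attains one of these bounds.

By Lemma~\ref{ivp}, there is a set $J$ between $I$ and $X$ of size $\min(\mu(X),r)$. We may assume that it is dependent, so $\mu(J \cap Z) > c(Z)$ for some $Z$. Then $\mu(I - Z) < r - c(Z)$. So we can extend $I \cap Z$ inside $X \cap Z$ to a set of size $c(Z)$, and extend $I - Z$ inside $X - Z$ to a set of size $\min(\mu(X - Z), r - c(Z))$. The union of these two sets is independent by \eqref{onefill}, and it attains one of the bounds.

A proper superset always has larger size, so this proves the maximality axiom and the formula. If $I$ is a nonmaximal independent set and $B$ is a maximal one, then $\mu(I) < \mu(B) = \rho(I \cup B)$, so $I$ can be augmented from $B$.
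\end{proof}

\section{Blocks and Bridges}

Fix a selective ultrafilter. In this section we define a matroid $Q$ and two variants of it.

Let $\Omega$ have a single element $v$ of height $0$. At each height $n \ge 1$, let it have one element of a set $W$, one element of a set $A$, three elements of a set $K$, and further elements indexed by $\{0,1\}^n \times \{1,2,3,4\}$. Put $w = \mu(W) = \mu(A)$. Then $w$ is infinite and $\mu(K) = 3w$.

Each infinite binary sequence selects a set of further elements of size $4w$, and any two of these sets have finite intersection. There are only continuum many subsets of $A$ and continuum many sizes. So by Lemma~\ref{ivp}, we can choose sets of further elements
\[B_{X,i} \quad (X \sub A,\ i \in \{1,2\}) \qquad \text{and} \qquad B_s \quad (0 \le s \le w)\]
with pairwise finite intersections, such that $\mu(B_{X,i}) = 3w + \mu(X)$ and $\mu(B_s) = 3w + s$.

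\begin{definition}
The \emph{blocks of level $s$} are $B_s$ and the sets $K \cup X$ and $B_{X,i}$ with $X \sub A$ and $\mu(X) = s$. The \emph{bridges of level $s$} are the sets
\[(K \cup X) \cup B_{X,i} \qquad \text{and} \qquad B_{X,i} \cup B_s\]
with $\mu(X) = s$. The two blocks displayed in each bridge are its \emph{ends}.
\end{definition}

Let $Q$ be the matroid on $\Omega - v$ given by Lemma~\ref{capacity} with $r = 6w$ and the following capacities. The set $Z_0 = K \cup A \cup W$, and the sets $B_{X,i} \cup W$ and $B_s \cup W$, have capacity $4w$. Each bridge of level $s$ has capacity $5w + s$.

We check \eqref{split} in three cases.
\begin{itemize}
\item Two sets of capacity $4w$ meet in $W$ together with a finite set. The permitted size is $2w$.
\item A set of capacity $4w$ meets a bridge of level $s$ in one of its ends or in a finite set. The permitted size is $3w + s$.
\item Two bridges of levels $s$ and $s'$ meet in a subset of one end of the first, together with a finite set. The permitted size is $4w + s + s'$, which leaves an infinite margin.
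\end{itemize}

\begin{lemma}\label{qfacts}
The matroid $Q$ has the following properties.
\begin{enumerate}[(i)]
\item\label{qind} Every block is independent, and $K \cup W$ is independent and spans $A$.
\item\label{qrank} In $Q/W$, a basis for a block has size at most $3w$, and a basis for a bridge has size $5w$.
\item\label{qfar} In $Q/W$, no block $B_s$ spans an element of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sets of size at most $4w$ are independent, and $K \cup W$ fills $Z_0$. This gives (\ref{qind}). A basis for $X$ in $Q/W$ has size $\rho(X \cup W) - w$. If $B$ is a block, then $B \cup W$ lies in a set of capacity $4w$.

Let $\Phi$ be a bridge. Each set of capacity $4w$ omits all but finitely many elements of one end of $\Phi$, and each bridge has capacity at least $5w$ and omits $W$. So every term in the formula for $\rho(\Phi \cup W)$ is at least $6w$, giving (\ref{qrank}). The same formula gives $\rho(B_s \cup W + a) = 4w + 1$ for each $a \in A$, and (\ref{qfar}) follows.
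\end{proof}

Thus passing from $Q \del W$ to $Q/W$ lowers the rank of a bridge by the same amount as it lowers the rank of either end. The blocks, bridges and $W$ imitate the lines and planes of the V\'amos matroid.

Our first variant has two extra elements. They become parallel when $W$ is contracted, and together with $K$ they span an element of $A$.

\begin{lemma}\label{first}
Let $a \in A$. There is an extension $Q^+$ of $Q$ by $v$ and one more element $u$ such that
\begin{enumerate}[(i)]
\item\label{ufree} a subset of $E(Q)$ spans $u$ only if it is spanning in $Q$;
\item $u$ and $v$ are parallel in $Q^+/W$; and
\item $K \cup \{u,v\}$ spans $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q'$ be the extension of $Q$ by $u$ using the modular cut $\{E(Q)\}$. Put $L = K + a$, and let $\cF$ be the collection of flats of $Q'$ that contain $W + u$ or $L + u$. We show that $\cF$ is a modular cut. It is closed under superflats. It is also closed under intersections of chains, since the members of a chain in $\cF$ either all contain $W+u$ or all contain $L+u$.

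Suppose that flats $F_1 \supseteq W + u$ and $F_2 \supseteq L+u$ form a modular pair, and that $F = F_1 \cap F_2$ contains neither $W$ nor $L$. Let $I+u$ be a basis for $F$, where $u \notin I$. Let $W'$ and $L'$ be bases for $W - F$ and $L - F$ in $Q'/F$; both are nonempty. Put $J = I \cup W' \cup L'$. By skewness, $J+u$ is independent in $Q'$. So $J$ is independent in $Q$, and $\mu(J) < 6w$. By \eqref{onefill}, it fills at most one member of $\cZ$.

The set $W \cup L$ is a subset of $Z_0$ of size $4w+1$, so it is not contained in $J$. Each $z \in (W \cup L) - J$ is spanned in $Q'$ by $I \cup W' + u$ or by $I \cup L' + u$. Neither of these sets is spanning, and every circuit through $u$ is spanning. So $z$ is spanned in $Q$ by $I \cup W'$ or by $I \cup L'$, and therefore lies in a member $Z$ of $\cZ$ that one of these sets fills. As $J$ fills $Z$ too, we get the same $Z$ for every $z$.

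We have $Z \ne Z_0$, because $J$ is independent and $Z_0$ contains both $W'$ and $L'$. Since $W \cup L \sub J \cup Z$, it follows from \eqref{split} that
\[\mu(J) \ge c(Z) + \mu\big((W \cup L) - Z\big) \ge c(Z) + c(Z_0) + 1 - \mu(Z \cap Z_0) > 6w.\]
This contradiction shows that $\cF$ is a modular cut.

Let $Q^+$ be the extension of $Q'$ by $v$ given by Theorem~\ref{cut}. Part (i) is immediate. The set $W$ spans neither $u$ nor $v$, while $W+u$ spans $v$, giving (ii). The set $K+u$ spans neither $a$ nor any element of $W$, so it does not span $v$. As $K + a + u$ does span $v$, part (iii) follows by exchange.
\end{proof}

For the second variant, fix $u \in A$ instead. Let $Q^{\parallel}$ be obtained from $Q$ by adding $v$ parallel to $u$. Modify the single bridge $(K \cup A) \cup B_{A,2}$, and its end $K \cup A$, by replacing $u$ with $v$. All other bridges, including $(K \cup A) \cup B_{A,1}$, are unchanged. Write $\wh\Phi$ for the result of this process on a bridge $\Phi$.

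Let $\wh Q$ be the matroid on $\Omega - W$ given by Lemma~\ref{capacity} with $r = 6w+1$, using only the sets $\wh\Phi$, each with the capacity of $\Phi$. The infinite margin noted above ensures that \eqref{split} still holds.

\begin{lemma}\label{second}
$Q^{\parallel} \del W = \Tr_{\{u,v\}}(\wh Q)$.
\end{lemma}
\begin{proof}
Sets containing both $u$ and $v$ are dependent in both matroids. Let $I \sub \Omega - W$ be any other set, and let $\bar I$ be obtained from it by replacing $v$, if present, with $u$. The sets of capacity $4w$ impose no constraint on sets disjoint from $W$. So $I$ is independent in $Q^{\parallel}$ if and only if $\mu(I) \le 6w$ and $\mu(\bar I \cap \Phi) \le c(\Phi)$ for every bridge $\Phi$.

By Lemma~\ref{capacity}, the set $I$ is independent in $\Tr_{\{u,v\}}(\wh Q)$ if and only if $\mu(I) < 6w+1$ and every bridge $\Phi$ satisfies
\[\mu(I \cap \wh\Phi) \le c(\Phi) \qquad \text{and} \qquad \mu(I) < c(\Phi) + \mu\big((I \cup \{u,v\}) - \wh\Phi\big).\]
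If $u \notin \Phi$, then the first inequality says that $\mu(\bar I \cap \Phi) \le c(\Phi)$, and it implies the second. If $u \in \Phi$, then $\wh\Phi$ contains exactly one of $u$ and $v$, so the last term is $\mu(\bar I - \Phi) + 1$. Now the second inequality says that $\mu(\bar I \cap \Phi) \le c(\Phi)$, and it implies the first.
\end{proof}

\section{The Counterexample}

Let $\cU_1$ and $\cU_2$ be selective ultrafilters. Carry out the construction of the last section twice, on disjoint sets, using $\cU_j$ on \emph{side $j$}. We add the subscript $j$ to the symbols $\mu$, $w$, $A$, $K$, $u$ and $v$, and we write $C$ and $D$ for the sets $W$ on sides $1$ and $2$ respectively.

On side $1$ we use the matroid $Q^+$ of Lemma~\ref{first}, for some $a \in A_1$. On side $2$ we use $Q^{\parallel}$ and $\wh Q$, and bridges and their ends are from now on taken in their modified form. Put
\[G_1 = Q^+ \del C, \qquad H_1 = Q^+/C, \qquad G_2 = \wh Q, \qquad H_2 = Q^{\parallel}/D.\]
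Each $H_j$ is a quotient of $G_j$; for $j = 2$ this uses Lemma~\ref{second}. Define
\[M = \Tr_{\{v_1,v_2\}}\Tr_{\{u_1,u_2\}}\big(Q^+ \oplus \wh Q\big), \qquad N = \Tr_{\{u_1,u_2\}}\big(H_1 \oplus Q^{\parallel}\big).\]
Both matroids are countable.

\begin{lemma}\label{match}
$M/C = N \del D$.
\end{lemma}
\begin{proof}
The pair $\{u_2,v_2\}$ is independent in $\wh Q$, so $C$ does not span the relevant set in either truncation. By Lemma~\ref{principal}, we therefore have
\[M/C = \Tr_{\{v_1,v_2\}}\Tr_{\{u_1,u_2\}}(H_1 \oplus \wh Q).\]
After the inner truncation, the elements $v_1$, $u_1$ and $u_2$ are parallel, so $\{v_1,v_2\}$ and $\{u_2,v_2\}$ have the same closure. Since truncations commute, Lemma~\ref{second} gives
\[M/C = \Tr_{\{u_1,u_2\}}\big(H_1 \oplus \Tr_{\{u_2,v_2\}}(\wh Q)\big) = N \del D. \qedhere\]
\end{proof}

Let $M_0 = M \del C$, which is a quotient of $G_1 \oplus G_2$, and let $M_2 = N/D = \Tr_{\{u_1,u_2\}}(H_1 \oplus H_2)$. For $X \sub A_1$ and $Y \sub A_2$, write
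\[F(X,Y) = (K_1 \cup X) \cup (K_2 \cup Y).\]

\begin{lemma}\label{glued}
The following hold.
\begin{enumerate}[(i)]
\item\label{topind} $F(A_1,A_2)$ is independent in $M_0$.
\item\label{corespan} $F(\es,\es)$ spans $A_1 \cup A_2$ in $M_2$.
\item\label{link} $K_1 \cup \{u_2,v_2\}$ spans $a$ in $M_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $K_1 \cup A_1 + u_1$ is independent in $G_1$ by Lemma~\ref{first}(\ref{ufree}), and $K_2 \cup A_2 + v_2$ is independent in $G_2$ since its size is only $4w_2+1$. So (\ref{topind}) follows from Lemma~\ref{principal}(\ref{double}). Part (\ref{corespan}) follows from Lemma~\ref{qfacts}(\ref{qind}). In $M_0$, the element $u_2$ spans $u_1$ and $v_2$ spans $v_1$, so (\ref{link}) follows from Lemma~\ref{first}.
\end{proof}

Suppose from now on that $M_2$ is a projection of $M_0$, say $P \del W = M_0$ and $P/W = M_2$ for an arbitrary matroid $P$ and set $W$. For $F \sub E(M_0)$, put
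\[P_F = (P/F)|W.\]
The next lemma shows that this matroid is unchanged when we move across a bridge.

\begin{lemma}\label{cross}
Let $\{j,k\} = \{1,2\}$, let $\Phi$ be a bridge on side $j$, and let $B$ be one of its ends. If $F \sub E(H_k)$ does not span $u_k$ in $H_k$, then $P_{B \cup F} = P_{\Phi \cup F}$.
\end{lemma}
\begin{proof}
Let $s$ be the level of $\Phi$, and let $T$ be a basis for $\Phi - B$ in $H_j/B$. Lemma~\ref{qfacts}(\ref{qrank}) gives $\mu_j(T) \ge 2w_j$; this also holds for the modified bridge, since $u_2$ and $v_2$ are parallel in $Q^{\parallel}$.

As $B$ is independent in $G_j$ and $H_j$ is a quotient of $G_j$, the set $B \cup T$ is independent in $G_j$. Its size is at least $5w_j + s$, the capacity of $\Phi$. So it spans $\Phi$ in $G_j$, and hence in $M_0$. Therefore $P_{\Phi \cup F} = P_{B \cup F \cup T}$.

Let $I$ be a basis for $B \cup F$ in $H_1 \oplus H_2$. Then $I \cup T$ is independent in $H_1 \oplus H_2$ and does not span $u_k$, so it is independent in $M_2$. Thus $T$ is independent in $M_2/(B \cup F)$, and \eqref{neutral} gives $P_{B \cup F \cup T} = P_{B \cup F}$.
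\end{proof}

\begin{lemma}\label{forget}
The matroid $P_{F(X,Y)}$ depends only on $\mu_1(X)$ and $\mu_2(Y)$. Moreover, if $F' = F(\es,A_2 - u_2)$, then $P_{F' + u_2} = P_{F' + v_2}$.
\end{lemma}
\begin{proof}
No block on side $1$ spans $u_1$ in $H_1$, by Lemmas~\ref{qfacts}(\ref{qrank}) and~\ref{first}(\ref{ufree}). So we can hold $K_1 \cup X$ fixed and use Lemma~\ref{cross} to replace $K_2 \cup Y$ first by $B_{Y,1}$ and then by $B_{\mu_2(Y)}$. This last block does not span $u_2$ in $H_2$, by Lemma~\ref{qfacts}(\ref{qfar}). So we can hold it fixed and replace $K_1 \cup X$ in the same way by the block $B_{\mu_1(X)}$ on side $1$. The resulting set depends only on the two sizes.

For the second statement, hold $K_1$ fixed. On side $2$, we can pass from $K_2 \cup A_2$ to $B_{w_2}$ through $B_{A_2,1}$. We can also pass from $K_2 \cup (A_2 - u_2) + v_2$ to $B_{w_2}$ through $B_{A_2,2}$.
\end{proof}

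We can now find a minor of $P$ to which Lemma~\ref{rigid} applies.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{cohen} and~\ref{match}, it is enough to deduce from the existence of $P$ that $\lcf(\cU_1) = \lcf(\cU_2)$.

For each independent set $T$ of $P_{F(\es,\es)}$, let
\[R_T = \big(P/(F(\es,\es) \cup T)\big) | (A_1 \cup A_2).\]
Let $X \sub A_1$ and $Y \sub A_2$. By Lemma~\ref{glued}(\ref{topind}), the set $X \cup Y$ is independent in $R_T$ if and only if $T$ is independent in $P_{F(X,Y)}$. By Lemma~\ref{forget}, this depends only on $\mu_1(X)$ and $\mu_2(Y)$.

Let $T$ be a basis of $P_{F(A_1,\es)}$. Then $A_1$ is independent in $R_T$. The set $F(A_1,\es) \cup T$ spans $W$ in $P$, so it spans $A_2$ by Lemma~\ref{glued}(\ref{corespan}). Hence $A_1$ is a basis of $R_T$.

Let $T'$ be a basis for $T$ in $P_{F(\es,A_2)}$, so that both $A_1$ and $A_2$ are independent in $R_{T'}$. We show that one of them is a basis of $R_{T'}$. If $T' = T$, then $A_1$ is. So assume that $T' \ne T$.

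Now $A_2$ is dependent in $R_T$, so some $y \in A_2$ is spanned in $P$ by $F(\es,A_2 - y) \cup T$. It is not spanned by $F(\es,A_2 - y)$. A basis for $T$ in $P_{F(\es,A_2-y)}$ is therefore dependent in $P_{F(\es,A_2)}$. With $F'$ as in Lemma~\ref{forget}, that lemma turns this into
\[P_{F'}|T \ne P_{F'+u_2}|T = P_{F'+v_2}|T.\]
By \eqref{neutral}, both $u_2$ and $v_2$ lie in $\cl_P(F' \cup T)$. Since $K_1 \sub F'$, Lemma~\ref{glued}(\ref{link}) gives
\[a \in \cl_P(F' \cup T) \sub \cl_P\big(F(\es,A_2) \cup T\big) = \cl_P\big(F(\es,A_2) \cup T'\big).\]
So $A_2 + a$ is dependent in $R_{T'}$. As independence depends only on sizes, $A_2 + x$ is dependent for every $x \in A_1$. Hence $A_2$ is a basis of $R_{T'}$.

In either case, Lemma~\ref{rigid} applies to $R_{T'}$ and gives $\lcf(\cU_1) = \lcf(\cU_2)$, as required.
\end{proof}

\section*{References}

\newcounter{refs}
\begin{list}{[\arabic{refs}]}{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

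\item\label{bdn} V. Benci, M. Di Nasso, Numerosities of labelled sets: a new way of counting, Adv. Math. 173 (2003), 50--67.

\item\label{bksyy} K. B\'erczi, T. Kir\'aly, T. Schwarcz, Y. Yamaguchi, Y. Yokoi, Hypergraph characterization of split matroids, J. Combin. Theory Ser. A 194 (2023), 105697.

\item\label{bs} J. E. Bonin, W. R. Schmitt, Splicing matroids, Eur. J. Combin. 32 (2011), 722--744.

\item\label{bg} N. Bowler, S. Geschke, Self-dual uniform matroids on infinite sets, Proc. Amer. Math. Soc. 144 (2016), 459--471.

\item\label{bdkpw} H. Bruhn, R. Diestel, M. Kriesell, R. Pendavingh, P. Wollan, Axioms for infinite matroids, Adv. Math. 239 (2013), 18--46.

\item\label{canjar} R. M. Canjar, Countable ultraproducts without CH, Ann. Pure Appl. Logic 37 (1988), 1--79.

\item\label{enr} M. Ehatamm, P. Nelson, F. Rivera Oma\~na, Modularity, extensions, and connectivity in infinite matroids, arXiv:2604.20778.

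\item\label{gj} J. P. Gollin, A. Jo\'o, Wild generalised truncation of infinite matroids, arXiv:2504.05064.

\item\label{higgs} D. A. Higgs, Strong maps of geometries, J. Combin. Theory 5 (1968), 185--191.

\item\label{mathias} A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111.

\item\label{openai} OpenAI, A counterexample to the infinite matroid packing/covering conjecture, preprint (2026), github.com/openai/math.

\item\label{roitman} J. Roitman, Non-isomorphic hyper-real fields from non-isomorphic ultrapowers, Math. Z. 181 (1982), 93--96.

\end{list}

\end{document}
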